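\documentclass{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\tr}{tr}

\title{A short proof of the dual Ore theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $[H,G]$ be a distributive interval of finite groups. The dual Ore theorem says that $G$ has an irreducible complex representation in which $H$ is the pointwise stabilizer of its own fixed space. Balodi and Palcoux proved this when the dual Euler totient is nonzero, and Palcoux removed that hypothesis. We deduce the unconditional statement from Maschke's theorem, by noting that one explicit element of the group algebra has a positive coefficient. We also give a direct proof that the bounded coset poset of a Boolean group-complemented interval is Cohen-Macaulay.
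\end{abstract}

\maketitle

\section{Introduction}

For a subgroup $H$ of a finite group $G$, write $[H,G]$ for the lattice of subgroups between $H$ and $G$. Ore \cite[Theorem 7]{or} showed that if this lattice is distributive, then $G$ is generated by $H$ and one further element. The theory of subfactor planar algebras suggested a dual statement, in which an irreducible representation takes the place of that element.

\begin{definition}
For a representation $V$ of $G$, let $V^H$ be the space of vectors fixed by $H$, and let $G_{(V^H)}$ be the group of all $g \in G$ fixing every vector of $V^H$. Following \cite{bp}, we call $[H,G]$ \emph{linearly primitive} when $G_{(V^H)}=H$ for some irreducible complex representation $V$.
\end{definition}

\begin{theorem} \label{mainintro}
Every distributive interval of finite groups is linearly primitive. So is every bottom Boolean interval (see Section \ref{prelim}).
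\end{theorem}

The main theorem of Balodi and Palcoux \cite{bp} is this statement with the additional hypothesis that the \emph{dual Euler totient}
$$\hat{\varphi}(H,G)=\sum_{K \in [H,G]} \mu(H,K)\,|G:K|$$
is nonzero, where $\mu$ is the M\"obius function. They conjectured that the hypothesis always holds for Boolean intervals. Several cases of this conjecture are settled in \cite{lmps}; we neither use it nor prove it. The totient criterion was extended in another direction, to arbitrary intervals, in \cite{ptot}. After partial results in \cite{psmall}, Palcoux obtained Theorem \ref{mainintro} in full, first through planar algebras \cite{pqt} and then within group theory \cite{pja}.

The proof in \cite{pja} is the simplest earlier one that we know. It reduces to Boolean intervals by inducing representations, and treats rank one by a dimension count. It then proceeds by induction on the rank, inducing a representation from a coatom and examining the irreducible components by Frobenius reciprocity.

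Section \ref{dual} replaces all these steps by one observation. Take an element $k_i \notin H$ in each of the $n$ minimal overgroups of $H$, and let $\sigma$ be the sum of the elements of $H$. Then
$$(k_1-1)\sigma\,(k_2-1)\sigma \cdots (k_n-1)\sigma \neq 0$$
in the group algebra, because no term can cancel $k_1k_2\cdots k_n$. Any irreducible representation in which this product is nonzero has the required property. The argument uses no reduction, induction on the rank, induced representation or M\"obius function, and the only result it quotes is Maschke's theorem. The whole proof consists of Lemmas \ref{indep} and \ref{avoid} and Theorem \ref{main}.

Two ingredients have precedents. Multiplying elements of complementary subgroups is how Ore's original theorem is proved in \cite[Section 3.1]{bp}. Products in the group algebra with one factor for each minimal \emph{normal} subgroup are a standard way to isolate the faithful irreducible representations; see for example \cite{jlp}. The factors there are central idempotents. The point here is that they need not be idempotent, nor even commute.

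Section \ref{CM}, which can be read independently of Section \ref{dual}, concerns the poset $C(H,G)$ of proper cosets of members of $[H,G]$, and its bounded extension $\hat{C}(H,G)$. Let $\varphi(H,G)$ count the cosets $Hg$ that generate $G$.

\begin{theorem}[\cite{bp}] \label{CMintro}
If $[H,G]$ is Boolean of rank $n \ge 1$ and group-complemented, then $\hat{C}(H,G)$ is Cohen-Macaulay, and
$$\tilde{\beta}_{n-1}(\Delta(C(H,G)))=\varphi(H,G)=\hat{\varphi}(H,G)>0.$$
\end{theorem}

In \cite{bp} this comes from a dual EL-labeling proposed by Woodroofe. We instead identify the order complex with a subdivided join of finite sets.

\tableofcontents

\section{Preliminaries} \label{prelim}

\subsection{Atoms of an interval}
Groups are finite and representations are complex. In $[H,G]$, the meet is the intersection and the join $\vee$ is the generated subgroup. Let $K_1,\dots,K_n$ be the \emph{atoms} of $[H,G]$, that is, the minimal subgroups properly containing $H$. By finiteness, every member of $[H,G]$ other than $H$ contains an atom. Put
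$$M_i := H \vee \bigvee_{j \neq i} K_j.$$
A lattice is \emph{Boolean of rank $n$} if it is isomorphic to the lattice of subsets of $\{1,\dots,n\}$; it is then distributive. We call $[H,G]$ \emph{bottom Boolean} if $[H,B]$ is Boolean, where $B=H \vee K_1 \vee \dots \vee K_n$.

\begin{definition}
The atoms of $[H,G]$ are \emph{independent} if $K_i \cap M_i = H$ for all $i$.
\end{definition}

\begin{lemma} \label{indep}
A distributive or bottom Boolean interval has independent atoms.
\end{lemma}
\begin{proof}
In both cases $[H,B]$ is distributive, so $K_i \cap M_i = H \vee \bigvee_{j \neq i}(K_i \cap K_j) = H$.
\end{proof}

\subsection{Coset posets}
These notions are needed only in Section \ref{CM}. A Boolean interval $[H,G]$ is \emph{group-complemented} if $KK^{\complement}=G$ for each member $K$, where $K^{\complement}$ is its lattice complement. The poset $C(H,G)$ consists of the cosets $Kg$ with $H \subseteq K \subsetneq G$ and $g \in G$, under inclusion, and $\hat{C}(H,G)=C(H,G) \cup \{\emptyset,G\}$.

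The \emph{order complex} $\Delta(P)$ of a poset $P$ is the simplicial complex of its chains, and $\tilde{\beta}_k$ is the dimension of the $k$th reduced homology over $\mathbb{C}$. A bounded graded poset is \emph{Cohen-Macaulay} if the order complex of each of its open intervals has no reduced homology below its own dimension.

\section{Ore's element and the dual theorem} \label{dual}

\subsection{Ore's element}
Choose $k_i \in K_i \setminus H$ for each $i$, and put $g:=k_1k_2 \cdots k_n$.

\begin{lemma} \label{avoid}
If the atoms are independent, then $g$ lies in none of the $M_i$.
\end{lemma}
\begin{proof}
The subgroup $M_i$ contains every $k_j$ with $j \neq i$. If it contained $g$, it would contain $k_i$ too, and then $k_i \in K_i \cap M_i = H$, contrary to the choice of $k_i$.
\end{proof}

When $[H,G]$ is Boolean, the $M_i$ are its coatoms, so the lemma says that $\langle H,g \rangle = G$. This is Ore's theorem for such an interval. The same element proves the dual.

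\subsection{The dual theorem}
By Lemma \ref{indep}, the next result contains Theorem \ref{mainintro}.

\begin{theorem} \label{main}
An interval $[H,G]$ with independent atoms is linearly primitive.
\end{theorem}
\begin{proof}
If $H=G$, take the trivial representation. Otherwise, consider in $\mathbb{C}G$ the elements $\sigma:=\sum_{h \in H} h$ and
$$x:=(k_1-1)\sigma\,(k_2-1)\sigma \cdots (k_n-1)\sigma.$$
Expand $x$ into terms $\pm\, a_1h_1 \cdots a_nh_n$, with $a_i \in \{k_i,1\}$ and $h_i \in H$. One of these terms is $+g$. In a term with a minus sign, some $a_i$ equals $1$, so $a_1h_1 \cdots a_nh_n$ lies in $M_i$, and differs from $g$ by Lemma \ref{avoid}. Hence the coefficient of $g$ in $x$ is positive, and $x \neq 0$.

By Maschke's theorem, the regular representation $\mathbb{C}G$ is a direct sum of irreducible ones. Since $x \cdot 1 \neq 0$, the element $x$ acts as a nonzero operator on one of them, say $V$. Then so does each factor $(k_i-1)\sigma$, which means that $k_i$ moves some vector of $\sigma V \subseteq V^H$. Thus the subgroup $G_{(V^H)}$ contains $H$ but contains no atom $K_i$, so it equals $H$.
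\end{proof}

\subsection{Consequences for representations}
We first recover the faithfulness criterion given in \cite{bp,pja} for bottom Boolean intervals.

\begin{corollary}
If $[H,G]$ has independent atoms and $H$ contains no nontrivial normal subgroup of $G$, then $G$ has a faithful irreducible representation.
\end{corollary}
\begin{proof}
The kernel of the representation $V$ above is normal and lies in $G_{(V^H)}=H$.
\end{proof}

A variant of the element $x$ gives a quantitative form of Theorem \ref{main}, in which an Euler product plays the part of $\hat{\varphi}$.

\begin{proposition}
Suppose that $[H,G]$ has independent atoms. Let $\mathcal{V}$ be the set of irreducible representations $V$ of $G$, up to equivalence, with $G_{(V^H)}=H$. Then
$$\sum_{V \in \mathcal{V}} \dim(V)\dim(V^H) \ \ge \ |G:H| \prod_{i=1}^n \Big(1-\frac{1}{|K_i:H|}\Big).$$
\end{proposition}
\begin{proof}
Write $e_K=|K|^{-1}\sum_{k \in K}k$, and set $y_0=e_H$ and $y_i=y_{i-1}(e_H-e_{K_i})$. Let $\tau$ be the trace in the regular representation, namely $|G|$ times the coefficient of $1$. Since $y_{i-1}$ is supported on $M_i$, only the part of $e_H-e_{K_i}$ supported on $M_i$ contributes to $\tau(y_i)$. By independence, this part is $(1-|K_i:H|^{-1})e_H$. As $y_{i-1}e_H=y_{i-1}$, we get
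$$\tau(y_i)=(1-|K_i:H|^{-1})\,\tau(y_{i-1}).$$
Now $\tau(y_0)=|G:H|$, so $\tau(y_n)$ is the right side of the inequality.

On the other hand, $\tau(y_n)=\sum_V \dim(V)\tr_V(y_n)$, summed over all irreducible $V$. For an invariant inner product on $V$, each $e_K$ acts as the orthogonal projection onto $V^K$. If $V \notin \mathcal{V}$, then $V^{K_i}=V^H$ for some $i$, so $y_n$ acts as zero. If $V \in \mathcal{V}$, then $y_n$ acts as a product of orthogonal projections, one of which is $e_H$. It therefore has norm at most $1$ and rank at most $\dim(V^H)$, whence $|\tr_V(y_n)| \le \dim(V^H)$.
\end{proof}

The bound is attained when $H=1$ and $G$ is cyclic of order $m$, both sides being the usual totient $\varphi(m)$.

\section{The coset poset as a join} \label{CM}

The \emph{join} of disjoint nonempty finite sets $X_1,\dots,X_r$ is the simplicial complex whose faces are the subsets of $\bigcup_j X_j$ meeting each $X_j$ at most once. It is pure of dimension $r-1$.

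\begin{lemma} \label{join}
The reduced homology of this join is concentrated in degree $r-1$, where it has dimension $\prod_j(|X_j|-1)$.
\end{lemma}
\begin{proof}
Up to a shift of degree, the augmented chain complex is the tensor product of the two-term complexes $\mathbb{C}^{X_j} \to \mathbb{C}$ given by summing coordinates. Each of these maps is onto, with kernel of dimension $|X_j|-1$. Apply the K\"unneth formula.
\end{proof}

The proof below shows that the coset complex of the coatoms, in the sense of Abels and Holz \cite{ah}, is such a join. The resulting product formula for $\hat{\varphi}$ also appears in \cite{psmall}.

\begin{proof}[Proof of Theorem \ref{CMintro}]
Let $X_i$ be the set of right cosets of the coatom $M_i$, let $m_i=|X_i| \ge 2$, and let $\Sigma$ be the join of $X_1,\dots,X_n$. Each member of $[H,G]$ equals $M_I:=\bigcap_{i \in I}M_i$ for a unique $I \subseteq \{1,\dots,n\}$, where $M_\emptyset=G$. If $i \notin I$, then $M_IM_i \supseteq K_iM_i=G$, so $|M_I:M_I \cap M_i|=m_i$. It follows that
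\begin{equation} \label{index}
|G:M_I|=\prod_{i \in I}m_i.
\end{equation}

Send a coset $M_Ia$, with $a \in G$, to the face $\{M_ia \mid i \in I\}$ of $\Sigma$. This face consists of all the vertices that contain the coset, and the coset is their intersection. So the map is injective, and one coset lies in another exactly when its face contains the other's. By \eqref{index}, every face is reached. Hence $\hat{C}(H,G) \setminus \{\emptyset\}$ is dual to the poset of all faces of $\Sigma$, and $\hat{C}(H,G)$ is graded.

An open interval between two cosets is now the proper part of a Boolean lattice, so its order complex is a sphere (possibly empty). An open interval $(\emptyset,M_Ia)$ is dual to the poset of nonempty faces of the join of the $X_j$ with $j \notin I$, so its order complex is the barycentric subdivision of that join. By Lemma \ref{join}, $\hat{C}(H,G)$ is Cohen-Macaulay, and the case $I=\emptyset$ gives
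$$\tilde{\beta}_{n-1}(\Delta(C(H,G)))=\prod_{i=1}^n(m_i-1)>0.$$

The cosets $Ha$ correspond to the facets of $\Sigma$, and $Ha$ generates $G$ exactly when its facet avoids the vertices $M_1,\dots,M_n$. So $\varphi(H,G)$ is the same product. Finally, $\mu(H,M_I)=(-1)^{n-|I|}$, so \eqref{index} yields
\[
\hat{\varphi}(H,G)=\sum_{I}(-1)^{n-|I|}\prod_{i \in I}m_i=\prod_{i=1}^n(m_i-1). \qedhere
\]
\end{proof}

\end{document}
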